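\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{From monotone twist to homoclinic snaking in the Swift--Hohenberg equation:\\ a proof without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, Duchesne and Lessard proved that the Swift--Hohenberg equation has two interlaced snaking curves of localized patterns. They validated a loop of heteroclinic orbits by computer and applied a forcing theorem. We prove the same statement, for the same equation, by hand. A comparison principle for consecutive extrema exhibits the two curves as boundaries of nested planar sets. The curves must oscillate unless, at one parameter value, every orbit leaving the origin is a front, and a single explicit test function rules this out. The method does not cover their companion results on isolas and on the Gray--Scott model.
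\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Homoclinic snaking $\cdot$ Swift--Hohenberg equation $\cdot$ Twist maps $\cdot$ Conjugate points}\\[4pt]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 34C37 $\cdot$ 35B36 $\cdot$ 37E40 $\cdot$ 37J46}
\end{center}

\section{Introduction}

A stationary pattern confined to a bounded part of an extended medium often lies on a branch along which the pattern widens without bound while a parameter swings back and forth. This is called \emph{snaking} \cite{WC,CRT,BK}. The standard example is the stationary Swift--Hohenberg equation
\begin{equation}\label{SH}
u''''+2u''+F'(u)=0,\qquad F(u)=\tfrac{1+\alpha}{2}u^2-\tfrac23u^3+\tfrac14u^4,\qquad \alpha>0 .
\end{equation}
It was shown in \cite{Beck,Aougab,Sand} that snaking is forced by a suitable loop of transverse connections between the origin and periodic orbits. Van den Berg, Duchesne and Lessard \cite[Theorem 4.2]{BDL} verified this hypothesis for \eqref{SH}. Their proof applies a Newton--Kantorovich argument, in a product of $29$ Banach spaces, to expansions of two invariant manifolds and a connecting orbit, and takes several hours of interval arithmetic. In this paper we construct the snaking curves directly. We use neither the forcing theorem nor transversality, and every numerical inequality can be checked with a pocket calculator.

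Equation \eqref{SH} has the Lagrangian $\Lambda=\frac12u''^2-u'^2+F(u)$. Orbits asymptotic to the origin lie in the zero-energy level
\begin{equation}\label{E}
u'u'''-\tfrac12u''^2+u'^2+F(u)=0 .
\end{equation}
A \emph{lap} is an interval between consecutive critical points of a solution. A \emph{roll} is a periodic solution satisfying \eqref{E} that is even about its extrema, with positive maximum and negative minimum. A \emph{patterned front} is an orbit connecting the origin to a roll. For each $\alpha$ the orbits leaving the origin form a circle, so as $\alpha$ varies they form a cylinder.

\begin{thm}[\bf Snaking]\label{main}
There are two disjoint simple continuous curves $s\mapsto(\alpha_j(s),u_j(s))$, $s\ge0$, $j=0,1$, of even solutions of \eqref{SH} homoclinic to zero, and continuous functions $L_j(s)\to\infty$, with the following properties. The profile $u_0(s)$ is centered at a maximum and $u_1(s)$ at a minimum.
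\begin{enumerate}
\item[(a)] \emph{Localized patterns.} Write $u=u_j(s)$ and $L=L_j(s)$. There are constants $c,C>0$, independent of $s$, such that $|u(x)|\le Ce^{-c(|x|-L)}$ for $|x|\ge L$, while the extrema in $[-L,L]$ alternate in sign and have modulus at least $c$. For each $\varepsilon>0$ there is $K$, independent of $s$, such that after deleting at most $K$ laps, $[-L,L]$ splits into at most $K$ intervals, on each of which $(u,u',u'',u''',\alpha)$ stays within $\varepsilon$ of one roll.
\item[(b)] \emph{Snaking.} There are $0<\alpha_-<\alpha_+\le1$ such that, for both $j$,
\[
\liminf_{s\to\infty}\alpha_j(s)=\alpha_-,\qquad \limsup_{s\to\infty}\alpha_j(s)=\alpha_+ .
\]
\item[(c)] \emph{Interlacing.} On the cylinder the two curves are spirals whose turns alternate. They accumulate on the same set, which consists of patterned fronts.
\end{enumerate}
\end{thm}

\begin{rem}[\bf Scope]
Theorem~\ref{main} gives the assertion of \cite[Theorem 4.2]{BDL}: for large $L$ there are localized patterned states whose $(\alpha,L)$ diagram consists of two interlaced snaking curves. The computation in \cite{BDL} also yields finer information that we do not recover: the curves are smooth and locally unique, and the whole plateau follows a single hyperbolic roll. Our curves are only shown to be piecewise analytic. We do not reprove the two further theorems of \cite{BDL}, on stacked isolas and on the Gray--Scott system. The latter lacks the Lagrangian structure used here.
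\end{rem}

Several ingredients are borrowed. The description of laps by a second-order equation comes from Peletier and Troy \cite{PT}, and the resulting twist property is due to van den Berg and Vandervorst \cite{BV}. Section~\ref{order} adapts Birkhoff's graph theorem and the comparison arguments of Aubry--Mather theory \cite{KH}. Excluding an invariant curve by a conjugate point is the idea of converse KAM theory \cite{Mather,MP}. Global branches of homoclinic orbits of a related fourth-order equation were studied in \cite{BCT}.

Section~\ref{twist} sets up the twist formulation and the nested sets. Section~\ref{nocircle} excludes a full circle of fronts and contains all the explicit bounds. Section~\ref{snake} constructs the curves.

\section{Twist formulation for the orbits leaving the origin}\label{twist}

In this section we reduce zero-energy solutions to their sequences of extrema. We use throughout that
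\begin{equation}\label{F}
2F\ge(\alpha+\tfrac19)u^2,\qquad F'=u\big(\alpha+(u-1)^2\big),\qquad F''=\alpha-\tfrac13+3(u-\tfrac23)^2 .
\end{equation}
By interpolation, a bound for a solution on a half-line also bounds its derivatives there.

\subsection{Laps and the twist map}

Let $u$ be a nonconstant solution satisfying \eqref{E}. At a critical point $u''^2=2F(u)$, so the critical point is nondegenerate unless $u=0$. Where $u'\neq0$, put $\rho=|u'|^{1/2}$, and regard $y=|u'|^{3/2}$ as a function of $u$. Then \eqref{E} takes the two forms
\begin{equation}\label{rho}
\rho''+\frac{\rho}{2}+\frac{F}{2\rho^3}=0,\qquad\qquad y_{uu}=-\tfrac32\big(y^{-1/3}+Fy^{-5/3}\big).
\end{equation}
Since $\rho''\le-\rho/2$, the solution cannot blow up while it is monotone, and it always reaches a next critical point within distance $\pi\sqrt2$.

\begin{lem}\label{length}
If a lap of length $\pi/k$ has nondegenerate endpoints, then $k^2\ge\frac12\big(1+\sqrt{\alpha+1/9}\big)\ge\frac23$.
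\end{lem}

\begin{proof}
Assume $u'=\rho^2$ on $(0,\pi/k)$, and put $\chi=\sin kx$ and $\kappa=\sqrt{\alpha+1/9}$. Multiply the first equation in \eqref{rho} by $\chi^2/\rho$ and integrate. Using \eqref{F} and $X^2+Y^2\ge-2XY$, we get
\[
(k^2-\tfrac12)\int\chi^2=\int\Big(\rho^2\big((\chi/\rho)'\big)^2+\frac{F\chi^2}{2\rho^4}\Big)\ge-\frac\kappa2\int u\Big(\frac{\chi^2}{\rho^2}\Big)'=\frac\kappa2\int\chi^2 .
\]
The boundary terms vanish because $\rho^2$ and $\chi$ have simple zeros at the endpoints.
\end{proof}

A \emph{state of parity $n$} is a pair $(a,t)\in(0,\infty)\times\R$. It stands for the zero-energy initial condition
\[
(-1)^n(u,u',u'',u''')=\big(a,\,0,\,-\sqrt{2F(u)},\,-t\big),
\]
that is, a positive maximum or a negative minimum of amplitude $a$. Let $N_n(a,t)$ be $(-1)^{n+1}$ times the next critical value. By reversibility, the preceding amplitude is $N_n(a,-t)$. If $N_n(a,t)>0$, the next critical point is a state $f_n(a,t)$ of parity $n+1$. The map $f_n$ is an injective local diffeomorphism. It preserves $da\wedge dt$, which is the restriction to $\{u'=0\}$ of the symplectic form $du'\wedge du''-du\wedge d(u'''+2u')$.

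\begin{lem}[\bf Twist, cf.\ \cite{BV}]\label{tw}
$N_n(a,t)$ is strictly increasing in $t$.
\end{lem}

\begin{proof}
We treat a minimum; maxima are analogous. With $\sigma=u+a$ and $g=u''(0)>0$, Taylor expansion gives
\[
u'^2=2g\sigma+\tfrac23gt\,(2\sigma/g)^{3/2}+O(\sigma^2).
\]
So for $\tilde t>t$ the difference $\tilde y-y$ vanishes at $\sigma=0$ and is positive for small $\sigma>0$. By \eqref{rho} it is convex as long as it is positive. Hence it increases, and $y$ returns to zero strictly before $\tilde y$.
\end{proof}

Applying the lemma in both directions gives the \emph{touching principle}: if two solutions have the same amplitude at an extremum, and both neighboring amplitudes of the first are at most those of the second, then the solutions coincide.

\begin{lem}\label{apriori}
There is $R$ such that every bounded solution of \eqref{SH} on $\R$ with $0<\alpha\le1$ satisfies $|u|\le R$.
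\end{lem}

\begin{proof}
Otherwise the rescalings $u(x_0+x/\sqrt S)/S$, with $S=\sup|u|\to\infty$, converge along a subsequence to a bounded solution $v\not\equiv0$ of $v''''+v^3=0$. The bounded function $vv'''-v'v''$ has derivative $-v^4-v''^2$. Thus $v^4$ is integrable, so $v$ and its derivatives tend to zero at $\pm\infty$. Then $\int(v^4+v''^2)=0$, a contradiction.
\end{proof}

\subsection{Parameterization of the unstable manifold}

The unstable eigenvalues $\mu\pm i\omega$ of the origin are nonreal and therefore nonresonant. By the analytic unstable manifold theorem \cite{CFL}, the orbits leaving the origin are parameterized bijectively by $\varphi\bmod2\pi$ through
\[
U(x;\alpha,\varphi)=e^{\mu x}\cos(\omega x-\varphi)+O(e^{2\mu x})\qquad(x\to-\infty).
\]
The function $U$ is analytic. The expansion is locally uniform in $\alpha$ and may be differentiated.

Far to the left, the critical points satisfy $\omega x_n=\varphi+n\pi+\arctan(\mu/\omega)+o(1)$. This fixes their labels, and we number the later ones consecutively. Put
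\[
a_n=(-1)^nU(x_n),\qquad t_n=-(-1)^nU'''(x_n).
\]
Replacing $\varphi$ by $\varphi+2\pi$ replaces $n$ by $n+2$. Far to the left, the expansion shows that $(a_n,t_n)$ is a state of parity $n$ with $t_n>0$ and $\partial_\varphi a_n>0$.

By Lemma~\ref{tw}, $a_{n+1}-a_{n-1}$ has the sign of $t_n$. So if $t_j\ge0$ for all $j<n$, then $(a_n,t_n)$ is again a state, and it depends analytically on nearby $(\alpha,\varphi)$. We define the open sets
\[
O_m=\{(\alpha,\varphi)\in(0,\infty)\times\R:\ t_n>0\text{ for all }n\le m\},\qquad O_{m+2}=O_m-(0,2\pi).
\]

\begin{lem}\label{nest}
On $\partial O_m$ we have $t_n>0$ for $n<m$ and $t_m=0$. Hence $\overline{O_m}\subset O_{m-1}$, and on $\partial O_m$ the solution $U$ is homoclinic and even about $x_m$.
\end{lem}

\begin{proof}
At a boundary point let $n\le m$ be the first index with $t_n\le0$. By continuity $t_n=0$, so $U$ is even about $x_n$. Then $t_{n+1}=-t_{n-1}<0$, and this persists nearby. Therefore $n=m$.
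\end{proof}

\begin{lem}\label{ends}
The line $\{1\}\times\R$ lies in every $O_m$. There are $\underline\alpha\in(0,1)$ and $\Phi$ such that $\{\underline\alpha\}\times[\Phi,\infty)$ misses $\overline{O_0}$.
\end{lem}

\begin{proof}
For $\alpha=1$ we have
\[
(UU'''-U'U'')'=-(U''+U)^2-U^2(U-1)^2 .
\]
So $UU'''<0$ at every critical point, which gives the first claim.

For small $\alpha$ we use the classical Hamiltonian--Hopf normal form of \eqref{SH}; see \cite{GL} and \cite[Section 1.2]{GG}. After a polynomial change of variables and a rescaling, with $X=\sqrt\alpha\,x$ and $z,\zeta\in\mathbb C$,
\[
z_X=\zeta+O(\sqrt\alpha),\qquad \zeta_X=\tfrac14z-\tfrac{125}{36}|z|^2z+O(\sqrt\alpha),\qquad u=2\sqrt\alpha\,\mathrm{Re}(e^{ix}z)+O(\alpha).
\]
The remainders vanish at the origin, and their bounds hold in $C^1$ on bounded sets of $(z,\zeta)$, uniformly in $x$. Without them, the origin is hyperbolic and its unstable manifold consists of the pulses $z=z_0\,\mathrm{sech}\frac{X-X_0}2$ with $|z_0|^2=\frac{18}{125}$. Local unstable manifolds depend continuously on such perturbations. So, for small $\alpha=\underline\alpha$, every orbit leaving the origin follows a pulse up and then down. Its amplitudes do not keep increasing, and hence $t_n\le0$ for some $n$.

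Thus each $(\underline\alpha,\varphi)$ lies outside some $\overline{O_m}$. By compactness one $m$ serves for all $\varphi\in[0,2\pi]$. Translating by multiples of $2\pi$ gives the second claim.
\end{proof}

\section{Exclusion of a full circle of patterned fronts}\label{nocircle}

This section is devoted to the following fact, which will make the curves oscillate.

\begin{prop}\label{pin}
There is no $\alpha>0$ such that, for every $\varphi$, we have $|U|\le R$ and $t_n>0$ for all $n$.
\end{prop}

Suppose that such an $\alpha$ exists, and fix it. We first show that the orbits are ordered, and deduce that they are stable and converge to a roll of zero action. We then obtain two bounds for such a roll, and use them to find an unstable orbit.

\subsection{Ordering of the fronts}\label{order}

\begin{lem}\label{mono}
Every $a_n$ is a strictly increasing function of $\varphi$.
\end{lem}

\begin{proof}
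We have $a_n(\varphi+2\pi)=a_{n+2}(\varphi)>a_n(\varphi)$, and $a_n\to0$ as $\varphi\to-\infty$. Put $A_n=\sup_\varphi a_n=A_{n+2}$. Call $\varphi$ an \emph{$n$-record} if $a_n(\psi)<a_n(\varphi)$ for all $\psi<\varphi$. For $0<a<A_n$ let $\varphi_n(a)$ be the $n$-record at which $a_n=a$. This function is increasing and left-continuous, and it tends to $\infty$ as $a\to A_n$. Define
\[
D_n=\{(a,t):0<a<A_n,\ t\le t_n(\varphi_n(a))\}=D_{n+2},\qquad D_n^+=D_n\cap\{t\ge0\}.
\]
By Lemma~\ref{tw}, if $f_n(a,t)=(a',t')$, then
\begin{equation}\label{crit}
a'<A_{n+1}\ \text{ and }\ a\ge a_n(\varphi_{n+1}(a'))\quad\Longrightarrow\quad(a',t')\in D_{n+1}.
\end{equation}

\emph{Step 1: an $(n+1)$-record $\varphi$ is an $n$-record.} Choose $j_0<n$ such that $a_{j_0}$ is strictly increasing on $(-\infty,\varphi]$. If the claim fails, there is a least $\psi<\varphi$ with $a_j(\psi)=a_j(\varphi)$ for some $j_0<j\le n$. There $a_{j\pm1}(\psi)\le a_{j\pm1}(\varphi)$. By the touching principle the two solutions coincide, contradicting $a_{j_0}(\psi)<a_{j_0}(\varphi)$.

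It follows that $a_j(\varphi_n(a))\to A_j$ as $a\to A_n$, for each $j\le n$.

\emph{Step 2: $f_n$ maps $D_n$ into $D_{n+1}$ wherever it is defined.} For $(a,t)\in D_n$, Lemma~\ref{tw} gives $a'\le a_{n+1}(\varphi_n(a))$. Hence $\varphi_{n+1}(a')\le\varphi_n(a)$, and \eqref{crit} applies.

\emph{Step 3: a state $(b_0,t)\in D_n^+$ can be iterated forever.} Otherwise its successive amplitudes satisfy $b_0,\dots,b_{q-1}>0\ge b_q$ for some $q$. By Step 2, $b_j<A_{n-j}$. By Step 1 there is $\psi$ with $a_{n-j}(\psi)>b_j$ for $0\le j\le q$. Decrease $\psi$ until equality first occurs, necessarily at some $j<q$.

If $j\ge1$, the touching principle identifies our solution with the reflection of $U(\cdot\,;\alpha,\psi)$, contradicting $b_q\le0$. If $j=0$, then $b_1\le a_{n-1}(\psi)$ gives $t\le-t_n(\psi)<0$, which is also false.

\emph{Step 4: almost every state in $D_n^+$ is the image of a state in $D_{n-1}$.} Let $Z\subset D_n$ be the union of the forward iterates of $D_n^+$ under $T=f_{n+1}\circ f_n$. The corresponding solutions are bounded by $R$ on a half-line, so $Z$ is bounded. Since $T(Z)\subset Z$ and $T$ preserves area, $Z\setminus T(Z)$ is a null set. Step 2 now gives the claim.

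\emph{Step 5: if $\varphi<\psi$ are $n$-records, then $a_{n+1}(\varphi)\le a_{n+1}(\psi)$.} Suppose not, and let $(a,t)$ be near $(a_n(\psi),t_n(\psi))$. Its image satisfies $t'>0$ and $a'<a_{n+1}(\varphi)$. Thus $\varphi_{n+1}(a')<\varphi$, and $a_n(\varphi_{n+1}(a'))<a_n(\varphi)<a$. By \eqref{crit} the image lies in $D_{n+1}^+$.

By Step 4, almost every state near $(a_n(\psi),t_n(\psi))$ therefore lies in $D_n$. But $\varphi_n$ is left-continuous, so $D_n$ misses an open set slightly above and to the left of this point. This is a contradiction.

Finally, fix $\varphi_*$. For very negative $n$ the function $a_n$ is strictly increasing on $(-\infty,\varphi_*]$. Whenever this holds for $a_n$, Step 5 shows that $a_{n+1}$ is nondecreasing there, and hence strictly increasing by analyticity. Induction on $n$ completes the proof.
\end{proof}

\begin{lem}\label{cons}
The orbits converge to a roll with maximum $A_0$ over whose period $\int\Lambda=0$. Moreover, for every $\varphi$ and every compactly supported $v\in H^2(\R)$,
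\[
Q(v)=\int\big(v''^2-2v'^2+F''(U)v^2\big)\,dx\ge0 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{mono}, $a_{2n}\to A_0$ and $a_{2n+1}\to A_1$. Lemma~\ref{tw} then forces $t_n\to0$, so the limit is a roll. Put $\Sigma_n=\int_{-\infty}^{x_n}\Lambda\,dx$. The first variation formula and \eqref{E} give $\partial_\varphi\Sigma_n=t_n\partial_\varphi a_n$. The action of two consecutive laps therefore satisfies
\[
0\le\Sigma_{n+2}-\Sigma_n=\int_\varphi^{\varphi+2\pi}t_n\,\partial_\varphi a_n\le C(a_{n+2}-a_n)\to0 .
\]

By continuity it suffices to prove $Q\ge0$ when $\partial_\varphi a_n>0$ for all $n$, since this excludes only countably many $\varphi$. The functions $\xi=U'$ and $\eta=\partial_\varphi U$ lie in the kernel of $\mathcal A=\partial^4+2\partial^2+F''(U)$. Their Wronskian $J=\xi\eta'-\xi'\eta$ equals $|U''|\,\partial_\varphi a_n>0$ at $x_n$.

On a lap, the derivative of $y$ with respect to $\varphi$ at fixed $u$ is $\delta=\frac32|U'|^{-1/2}J$. It is positive near both ends. By \eqref{rho} it solves $\delta_{uu}=V\delta$ with $V>0$, so it is positive throughout. Hence $J>0$ on $\R$.

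We finish with Jacobi's factorization. Let $B$ be the monic second-order operator with kernel spanned by $\xi$ and $\eta$. Then $\mathcal A-B^*B$ has the form $v\mapsto(\beta v')'+\gamma v$ and annihilates $\xi$ and $\eta$. By Lagrange's identity, $\beta J$ is, up to sign, the symplectic product of $\xi$ and $\eta$. This product is constant and tends to zero at $-\infty$. Thus $\beta=0$, then $\gamma=0$, and $Q(v)=\int(Bv)^2$.
\end{proof}

\subsection{Explicit bounds for the limiting roll}

\begin{lem}\label{roll}
If a roll $u$ has zero action over a period, then $\alpha<0.48$ and $\max u>\frac23$.
\end{lem}

\begin{proof}
Write $u=u_*+r$, where $u_*=m+c_1\cos kx$ and $r=\sum_{n\ge2}c_n\cos nkx$. Brackets denote averages over a period. Put $M_j=\av{u^j}$ and $e=\av{(u''+u)^2}-m^2$. Averaging \eqref{SH} against $1$ and $u$, and using $\av\Lambda=0$, we find
\begin{equation}\label{mom}
(1+\alpha)m=2M_2-M_3,\qquad Y^2:=m^2+e+\alpha M_2=\tfrac23M_3=\tfrac12M_4 .
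\end{equation}
Cauchy--Schwarz gives $M_3\le\frac43M_2$ and $M_2\le\frac{16}9$. Hence $0<m\le\frac43$ and $c_1^2\le\frac{32}9$.

Averaging \eqref{E} and using $\av\Lambda=0$ gives $\av{u''^2}=\av{u'^2}$. Adding $(k^{-2}-1)\av{u''^2-u'^2}$ to $e$ therefore yields
\[
e=\tfrac12\sum_{n\ge2}w_nc_n^2,\qquad w_n=(n^2-1)(n^2k^2-1).
\]

\emph{Suppose $\alpha\ge0.48$.} By Lemma~\ref{length}, $k^2\ge0.88$, so $w_2\ge7.56$ and $w_n\ge55$ for $n\ge3$. With $P(u)=0.48u^2-\frac43u^3+\frac12u^4$, zero action gives $m^2+e+\av{P(u)}\le0$. Since $P''/2>-0.86$,
\[
\av{P(u)}\ge\av{P(u_*)}+\tfrac12(3m-2)c_1^2c_2+\tfrac14c_1^3c_3-0.86\av{r^2}.
\]
Minimizing over the $c_n$ with $n\ge2$, and using $c_1^2\le\frac{32}9$, we obtain
\begin{equation}\label{quad}
0\ge pm^2-\tfrac12qc_1^2+\tfrac1{16}hc_1^4,
\end{equation}
where
\[
p=1.48-\tfrac43m+\tfrac12m^2>0,\qquad q=4m-3m^2-0.48,\qquad h=2.96-0.3(3m-2)^2>0 .
\]
This requires $q>0$ and $hp\le(q/m)^2$. The first condition says that $m=0.4+d$ with $-\frac4{15}<d<\frac45$. Then $q/m=1.6-3d^2/m$, so $(q/m)^2\le2.56-4d^2$. Expanding $hp$ gives
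\[
hp-(q/m)^2\ge0.28-1.11d+1.26d^2+3.24d^3-1.35d^4 .
\]
For $d\ge0$, the first three terms form a quadratic with negative discriminant, and the last two have nonnegative sum. For $d<0$, the first two terms have positive sum, and so do the last three. Thus $hp>(q/m)^2$, contradicting \eqref{quad}.

\emph{Suppose $\max u\le\frac23$.} Then $M_3\le\frac23M_2$, so \eqref{mom} gives $Y^2\le\frac49M_2$ and $\frac43M_2\le(1+\alpha)m$. The first inequality implies $m^2\le(1-\frac94\alpha)(Y^2-e)$. Since $(1+\alpha)^2(1-\frac94\alpha)\le1$, we conclude that
\[
M_2\le\tfrac34\sqrt{Y^2-e},\qquad\text{and hence}\qquad Y\le\tfrac13 .
\]
Now $k^2\ge\frac23$ gives $\sum_{n\ge2}1/w_n\le\frac15+\frac1{40}+\frac1{145}+\dots<\frac14$. Therefore
\[
\av{r^4}^{1/4}\le(\tfrac38)^{1/4}\sum_{n\ge2}|c_n|\le0.56\sqrt e .
\]
Also $\av{u_*^4}=m^4+3m^2c_1^2+\frac38c_1^4\le\frac94M_2^2$. Apply Minkowski's inequality to $M_4=2Y^2$ and divide by $\sqrt Y$. With $\sigma=\sqrt e/Y\in[0,1]$, this gives
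\[
2^{1/4}\le\sqrt{\tfrac98}\,(1-\sigma^2)^{1/4}+\tfrac{0.56}{\sqrt3}\,\sigma\le1.061\big(1-\tfrac14\sigma^2\big)+0.324\,\sigma<1.17 .
\]
This is false, because $2^{1/4}>1.18$.
\end{proof}

\subsection{An explicit bound for the second variation}

By Lemmas~\ref{cons} and~\ref{roll}, $\alpha<0.48$ and there is $\varphi$ with $a_0(\varphi)=\frac23$. The following lemma contradicts Lemma~\ref{cons}, and so completes the proof of Proposition~\ref{pin}.

\begin{lem}\label{unstable}
For this $\varphi$, translate $x$ so that $x_0=0$. Then $Q(v)<0$ for $v=(1-x^2/9)_+^{7/2}$.
\end{lem}

\begin{proof}
Put $W=\frac23-U$, $\tau=t_0>0$ and $g=W''(0)=\frac23\sqrt{\alpha+1/3}$, so that $0.384<g<0.6013$. The equation $W''''+2W''=F'(U)$ gives, for $x\ge0$,
\begin{equation}\label{volt}
W(\pm x)=gG'(x)\pm\tau G(x)+\int_0^xG(x-y)F'(U(\pm y))\,dy,\qquad G(x)=\frac x2-\frac{\sin\sqrt2x}{2\sqrt2}.
\end{equation}
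Here $G'=\sin^2(x/\sqrt2)$, $0\le G\le x^3/6$ and $\int_0^xG=x^2/4-G'/2$. By \eqref{F}, $F'(u)\le0.3941$ for $u\le\frac23$. So, as long as $W\ge0$ between $0$ and $\pm x$,
\begin{equation}\label{upper}
W(\pm x)\le W_0(x)\pm\tau G(x),\qquad W_0=0.405\,G'+0.099\,x^2 .
\end{equation}
On the left $W\ge0$ everywhere, since the earlier maxima are smaller.

\emph{Step 1: $\tau<0.45$.} By Lemma~\ref{length}, the preceding minimum lies within distance $3.85$, and there $W>\frac23$. By \eqref{upper} it suffices to show that
\[
W_0-0.45\,G=0.2025+0.099x^2-0.225x+\lambda\sin(\sqrt2x-\theta)<\tfrac23\quad\text{on }[0,3.85],
\]
where $\lambda=0.2575\ldots$ and $\theta=0.9048\ldots$. On $[0,2.9]$ this function is at most $0.2025+0.181+0.258<0.65$. On $[2.9,3.85]$ it is convex, because $\sqrt2x-\theta\in(\pi,2\pi)$, and its value at $3.85$ is less than $0.56$.

\emph{Step 2: $W>0$ on $(0,3]$.} Suppose that $\bar x\le3$ is the first positive zero of $W$. The function $W_0+0.45\,G$ is less than $0.65$ at $1.4$. Its derivative lies in $[0,1]$ on $[0,3]$, since $0\le W_0'\le0.55$ there. So on $[0,\bar x]$, with $\sigma=(y-1.4)_+$, we have
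\[
U(y)\ge-\sigma,\qquad F'(U(y))\ge-(1.48\sigma+2\sigma^2+\sigma^3).
\]
If $\bar x\le1.4$, then \eqref{volt} gives $W(\bar x)>0$ at once. Otherwise $G'(\bar x)>0.69$ and $z=\bar x-1.4\le1.6$, so
\[
W(\bar x)\ge0.384\cdot0.69-\Big(\frac{1.48z^5}{120}+\frac{z^6}{180}+\frac{z^7}{840}\Big)>0.264-0.255>0 .
\]
Both cases contradict $W(\bar x)=0$.

\emph{Step 3: evaluation of $Q$.} Let $[\,\cdot\,]$ denote the average with weight $v^2$. The Beta integral gives $[x^{2j}]=9^j\prod_{i=1}^j\frac{2i-1}{2i+15}$. To the digits shown,
\[
[x^4]=0.75232,\quad[x^6]=1.61212,\quad[x^8]=4.4158,\quad[x^{10}]=14.307,\quad[x^{12}]=52.46 .
\]
It also gives $\int v'^2=\frac{35}{72}\int v^2$ and $\int v''^2=\frac{2275}{3456}\int v^2$.

Taylor's inequality for the cosine yields $0\le W_0\le0.3015x^2-0.03375x^4+0.00225x^6$. Squaring and inserting the moments gives $[W_0^2]<0.0448$. Also $\tau^2[G^2]\le0.45^2[x^6]/36<0.0091$. On $[-3,3]$ we may square \eqref{upper}, and the cross terms cancel because $v$ is even. Hence $[W^2]<0.054$. By \eqref{F},
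\[
\frac{Q(v)}{\int v^2}<\frac{2275}{3456}-\frac{35}{36}+0.48-\frac13+3\cdot0.054<-0.005 .\qedhere
\]
\end{proof}

\section{Snaking in the Swift--Hohenberg equation}\label{snake}

We now construct the two curves in the strip $[\underline\alpha,1]\times\R$ and verify their properties.

\subsection{Construction of the curves}

By Lemma~\ref{nest}, near each of its boundary points $O_m$ is the set where the analytic function $t_m$ is positive. So $\partial O_m$ is semianalytic of dimension at most one. It is therefore a locally finite graph with analytic edges \cite{Loj}. A \emph{ray} is a simple path along which $\varphi\to\infty$.

\begin{lem}\label{ray}
Let $S\subset[\underline\alpha,1]\times\R$ be a closed topological half-strip bounded by two disjoint rays and a horizontal base segment. If one ray lies in $O_m$ and the other misses $\overline{O_m}$, then $S\cap\partial O_m$ contains a ray.
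\end{lem}

\begin{proof}
A compact subset of a rectangle that separates its left side from its right side contains a continuum joining bottom to top. Hence $S\cap\partial O_m$ has connected subsets joining the base to arbitrarily large heights. Only finitely many of its components meet the base, so one of them is unbounded. By K\"onig's lemma it contains a ray.
\end{proof}

By Lemma~\ref{ends}, Lemma~\ref{ray} applies to $[\underline\alpha,1]\times[\Phi,\infty)$ and gives a ray $\mathcal C_0\subset\partial O_0$. By Lemma~\ref{nest}, $\mathcal C_0$ misses $\overline{O_1}$, while its translate $\mathcal C_0-(0,2\pi)\subset\partial O_2$ lies in $O_1$. After discarding initial pieces, Lemma~\ref{ray} gives a ray $\mathcal C_1\subset\partial O_1$ between these two.

Parameterize $\mathcal C_j$ by $s\mapsto(\alpha_j(s),\varphi_j(s))$, and along it put
\[
L_j=x_j,\qquad u_j(x)=U(x+L_j).
\]
These are even homoclinic solutions, so $|u_j|\le R$ by Lemma~\ref{apriori}. Distinct points of $\mathcal C_0\cup\mathcal C_1$ give distinct pairs $(\alpha,u)$, because the sets $\partial O_m$ are pairwise disjoint.

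\subsection{Proof of Theorem~\ref{main}}

\emph{Part (a).} The tail estimate follows from the expansion of $U$ and the bound $R$. Up to the center we have $a_{n+2}>a_n$. So all extrema between a fixed point $-X$, far to the left, and the center have amplitude at least some $c>0$. There are $\varphi_j/\pi+O(1)$ of them. They alternate in sign and $U'$ is bounded, so their spacing is bounded below. Hence $L_j\to\infty$.

Given $\varepsilon$, compactness and Lemma~\ref{tw} provide $\delta>0$ with the following property. If the even-indexed and the odd-indexed amplitudes each vary by less than $\delta$ along a run of extrema, then all laps of the run except the first and last lie within $\varepsilon$ of one roll. Indeed, in the limit $\delta\to0$ two consecutive $t_n$ vanish. The amplitudes are monotone on each side of the center and bounded by $R$, so $O(R/\delta)$ runs suffice.

\emph{Part (c).} The translates of $\mathcal C_0$ by multiples of $2\pi$ are disjoint and ordered across the strip. By construction they alternate with the translates of $\mathcal C_1$. So on the cylinder the two curves are spirals with alternating turns. Any two turns of one are separated by a turn of the other, and hence they have the same limit set.

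Let $(\alpha,\varphi)$ belong to this set. It is a limit of points of $\partial O_{2i}$ with $i\to\infty$. By Lemma~\ref{nest} it lies in every $O_m$, and $|U|\le R$ there. Its even-indexed and odd-indexed amplitudes increase to limits, so $t_n\to0$ and $U$ is a patterned front.

\emph{Part (b).} By part (c), $\alpha_0(s)$ and $\alpha_1(s)$ have the same lower limit $\alpha_-\ge\underline\alpha$ and the same upper limit $\alpha_+\le1$. Suppose that $\alpha_-=\alpha_+$. The ray $\mathcal C_0$ crosses every sufficiently high level of $\varphi$, so its limit set is the whole circle $\{\alpha=\alpha_+\}$. Every orbit on this circle then satisfies $|U|\le R$ and $t_n>0$ for all $n$. This contradicts Proposition~\ref{pin}, so $\alpha_-<\alpha_+$. \qed

\begin{thebibliography}{99}
\bibitem{WC} P.~D. Woods and A.~R. Champneys. Heteroclinic tangles and homoclinic snaking in the unfolding of a degenerate reversible Hamiltonian--Hopf bifurcation. \emph{Physica D} 129 (1999), 147--170.
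\bibitem{CRT} P. Coullet, C. Riera and C. Tresser. Stable static localized structures in one dimension. \emph{Phys. Rev. Lett.} 84 (2000), 3069--3072.
\bibitem{BK} J. Burke and E. Knobloch. Localized states in the generalized Swift--Hohenberg equation. \emph{Phys. Rev. E} 73 (2006), 056211.
\bibitem{Beck} M. Beck, J. Knobloch, D.~J.~B. Lloyd, B. Sandstede and T. Wagenknecht. Snakes, ladders, and isolas of localized patterns. \emph{SIAM J. Math. Anal.} 41 (2009), 936--972.
\bibitem{Aougab} T. Aougab, M. Beck, P. Carter, S. Desai, B. Sandstede, M. Stadt and A. Wheeler. Isolas versus snaking of localized rolls. \emph{J. Dynam. Differential Equations} 31 (2019), 1199--1222.
\bibitem{Sand} B. Sandstede. Branches of localized patterned states. arXiv:2507.12277, 2025.
\bibitem{BDL} J.~B. van den Berg, G.~W. Duchesne and J.-P. Lessard. From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs. arXiv:2507.16798, 2025.
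\bibitem{PT} L.~A. Peletier and W.~C. Troy. \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}. Birkh\"auser, 2001.
\bibitem{BV} J.~B. van den Berg and R.~C. Vandervorst. Second order Lagrangian twist systems: simple closed characteristics. \emph{Trans. Amer. Math. Soc.} 354 (2002), 1393--1420.
\bibitem{KH} A. Katok and B. Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}, Chapter 13. Cambridge University Press, 1995.
\bibitem{Mather} J.~N. Mather. Non-existence of invariant circles. \emph{Ergodic Theory Dynam. Systems} 4 (1984), 301--309.
\bibitem{MP} R.~S. MacKay and I.~C. Percival. Converse KAM: theory and practice. \emph{Comm. Math. Phys.} 98 (1985), 469--512.
\bibitem{BCT} B. Buffoni, A.~R. Champneys and J.~F. Toland. Bifurcation and coalescence of a plethora of homoclinic orbits for a Hamiltonian system. \emph{J. Dynam. Differential Equations} 8 (1996), 221--279.
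\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave. The parameterization method for invariant manifolds I, II. \emph{Indiana Univ. Math. J.} 52 (2003), 283--328 and 329--360.
\bibitem{GL} L.~Yu. Glebsky and L.~M. Lerman. On small stationary localized solutions for the generalized 1-D Swift--Hohenberg equation. \emph{Chaos} 5 (1995), 424--431.
\bibitem{GG} J.~P. Gaiv\~ao and V. Gelfreich. Splitting of separatrices for the Hamiltonian-Hopf bifurcation with the Swift--Hohenberg equation as an example. arXiv:1004.2054, 2010.
\bibitem{Loj} S. \L ojasiewicz. Triangulation of semi-analytic sets. \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.
\end{thebibliography}

\end{document}
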